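# Circular sorting beyond two prime factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $t(n)$ be the largest number of swaps needed to sort $n$ labelled points on a circle. We prove that $t(n)=n-O(1)$ for all $n$ with at most three prime factors. This was known for two prime factors, while for three the best uniform bound was $n-O(\log n)$. We also prove that $t(n)\ge n-k-1$ when $n=p_1\cdots p_k$ is a product of odd primes with $p_{j+1}-1\mid p_j-1$. Finally, we improve the leading constant in the general bound $t(n)\ge n-e\ln n-O(1)$ on sets of integers of density arbitrarily close to $1$.

## 1. Introduction

The *shifts* of a permutation $\pi$ of $\mathbb Z_n$ are the permutations $x\mapsto\pi(x)+k$, for $k\in\mathbb Z_n$. Write $\operatorname{cyc}$ for the number of cycles, including fixed points. The circular sorting number is $t(n)=n-c(n)$, where
$$c(n)=\min_{\pi}\ \max_{k}\ \operatorname{cyc}(\pi+k).$$

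### Previous results

Adin, Alon and Roichman [1] introduced the problem. They proved that $c(n)\ge2$ for $n\ge 2$, that $c(p^k)\le k+1$ for odd primes $p$, and that
$$c(n)\le\lceil e(\ln n+1)\rceil. \tag{1}$$
Ferreri, Swartz and Werner [4] record (1) as the best known general bound in August 2026.

Bastide, Bishnoi, Groenland, Gijswijt and Joshi [2] proved the following.

* If $n\ge4$ is divisible by $2$ or $3$, then $c(n)\ge3$.
* $c(n)\le A(n):=\sum_{d\mid n}\varphi(d)/\lambda(d)$, where $\lambda$ is Carmichael's function. Here $A(n)$ is the least number of cycles of a map $y\mapsto hy$ with $h\in\mathbb Z_n^\times$.
* $c(mM)\le M(c(m)-1)+c(M)$.
* For odd primes $p,q$, we have $c(pq)\le5$, and $c(pq)\le3$ if $q-1\mid p-1$.

They single out products of three primes of similar size as a case where their constructions behave poorly. No constant bound for that case follows from the results above. In particular, $A(pqr)\ge\gcd(p-1,q-1)$ is unbounded for distinct primes $p,q,r$.

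### New results

Prime factors are counted with multiplicity throughout.

**Theorem 1.** *There is an absolute constant $C$ such that*
$$c(pqR)\le C\,A(R)$$
*for all distinct primes $p,q$ and all integers $R\ge1$. Consequently $t(n)=n-O(1)$, uniformly over all $n$ with at most three prime factors.*

The consequence holds because $A(1)=1$, $A(r)=2$ for $r$ prime, and prime powers are covered by [1].

The next theorem extends the bound $c(pq)\le3$ to any number of primes.

**Theorem 2.** *Let $n=p_1\cdots p_k$, where the $p_j$ are odd primes, not necessarily distinct, and $p_{j+1}-1\mid p_j-1$ for all $j<k$. Then $t(n)\ge n-k-1$.*

For example, together with [2] this gives $t(n)\in\{n-4,n-3\}$ for $n=9p$ with $p$ any odd prime, and for $n=15p$ with $p\equiv1\pmod 4$ prime.

The last theorem improves (1) for typical integers.

**Theorem 3.**

(a) *For every $\eta>0$ there is $\delta>0$ such that $t(n)\ge n-(e-\delta)\ln n$ outside a set of upper density at most $\eta$.*

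(b) *For every $k$, the same inequality holds with $\delta=3^{-k}/4$ for all sufficiently large $n$ with at most $k$ prime factors.*

(c) *If $n=mM\to\infty$, where $m$ has at most three prime factors and $M=n^{o(1)}$, then $t(n)=n-o(\log n)$.*

The constant $C$ that our proof gives is very large. We do not settle the conjecture of [1] that $c(n)\ge3$ for all composite $n$. We also leave open whether $c(n)$ is bounded on products of four primes.

The proof of Theorem 1 builds on the wreath product construction of [2]. To attach a third prime, we need integer weights on $\mathbb Z_{pq}$ whose sum over *every cycle of every shift* is nearly coprime to a given modulus. We construct a permutation of $\mathbb Z_{pq}$ for which these sums reduce to boundedly many independent families of linear forms. A theorem of Nagy, Pach and Tomon [5] then supplies the weights.

## 2. Lifting permutations

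We recall the construction of [2]. Identify $x+my\in\mathbb Z_{mR}$, where $0\le x<m$, with $(x,y)\in\mathbb Z_m\times\mathbb Z_R$. Given a permutation $\pi$ of $\mathbb Z_m$ and permutations $\pi_x$ of $\mathbb Z_R$, put
$$\Pi(x,y)=(\pi(x),\pi_x(y)).$$
Every shift of $\Pi$ has the form
$$(x,y)\mapsto(\sigma(x),\ \pi_x(y)+t_x),$$
where $\sigma$ is a shift of $\pi$ and the constants $t_x$ include the carries.

For a cycle $\gamma$ of $\sigma$, compose the maps $y\mapsto\pi_x(y)+t_x$ once around $\gamma$, and call the result the *return map*. The cycles lying over $\gamma$ correspond bijectively to the cycles of the return map. In particular,
$$c(mR)\le R\,c(m). \tag{2}$$

For $w:\mathbb Z_m\to\mathbb Z$, write $w(\gamma)=\sum_{x\in\gamma}w(x)$. Call $m$ *$K$-good* if some permutation $\pi$ of $\mathbb Z_m$ has both of the following properties.

1. Every shift of $\pi$ has at most six cycles.
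2. For every $N\ge1$ there is $w:\mathbb Z_m\to\mathbb Z$ such that $\gcd(w(\gamma),N)\le K$ for every cycle $\gamma$ of every shift of $\pi$.

**Lemma 4.** *If $m$ is $K$-good, then $c(mR)\le6K\,A(R)$ for every $R\ge1$.*

*Proof.* Choose $h\in\mathbb Z_R^\times$ such that $y\mapsto hy$ has $A(R)$ cycles, and let $N$ be the order of $h$. Take $w$ as in property 2, and set $\pi_x(y)=h^{w(x)}y$. The return map over a cycle $\gamma$ is affine, with linear part $y\mapsto h^{w(\gamma)}y$.

Each power of an affine map has either no fixed points or exactly as many as the same power of its linear part. By Burnside's lemma, the affine map has no more cycles than its linear part.

Every cycle of $y\mapsto hy$ has length dividing $N$. It therefore splits into at most $\gcd(w(\gamma),N)\le K$ cycles of $y\mapsto h^{w(\gamma)}y$. So at most $KA(R)$ cycles lie over each $\gamma$. ∎

## 3. Keeping linear forms nearly coprime to a modulus

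The next result is [5, Theorem 1.3], where it is stated for $D$ invertible matrices. We include their argument for completeness.

**Theorem 5 (Nagy–Pach–Tomon).** *For every $D$ there is $\ell_0(D)$ with the following property. Let $\ell>\ell_0(D)$ be prime, and let $(v_i)$ be a union of at most $D$ linearly independent families in $\mathbb F_\ell^d$. Then some $x\in\mathbb F_\ell^d$ satisfies $v_i\cdot x\ne0$ for all $i$.*

*Proof.* Let $b_j=\lfloor\ell/2^j\rfloor$ and $B=\{\pm b_j:j\ge0\}\subseteq\mathbb F_\ell$. Then $0,\pm1\in B$ and $|B|\le2\log_2\ell+1$. Since $2b_j-b_{j-1}\in\{0,-1\}$, every $b\in B$ has some $s\ne0$ with $b\pm s\in B$.

Suppose no $x$ exists. Then every character of $\mathbb F_\ell^d$ annihilates the element $\prod_i(1-X^{v_i})$ of the complex group algebra, so this element is zero. Let $I$ be a minimal index set for which the product is zero.

Fix $i\in I$ and arbitrary $s_j\in\mathbb F_\ell^\times$. The elements $1-X^{v_j}$ and $1-X^{s_jv_j}$ divide each other. Hence $F=\prod_{j\in I\setminus\{i\}}(1-X^{s_jv_j})$ is nonzero and satisfies $X^{v_i}F=F$. Every multiple of $v_i$ is therefore a difference of two elements of the support of $F$, so it has the form
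$$\sum_{j\in I\setminus\{i\}}\epsilon_js_jv_j,\qquad \epsilon_j\in\{-1,0,1\}. \tag{3}$$

Write any vector in the span of $(v_j)_{j\in I}$ as $\sum c_jv_j$, with as many $c_j$ in $B$ as possible. Suppose $c_i\notin B$. Choose the $s_j$ so that $c_j\pm s_j\in B$ whenever $c_j\in B$, and replace $c_iv_i$ by an expression (3). The $i$th coefficient becomes $0\in B$ and no coefficient leaves $B$, a contradiction.

So all coefficients can be taken in $B$. If $r\ge1$ is the dimension of the span, then $\ell^r\le|B|^{|I|}\le|B|^{Dr}$. This is false for large $\ell$. ∎

**Lemma 6.** *For every $D$ there is $K(D)$ with the following property. Let $\mathcal L$ be a finite set of integer linear forms on $\mathbb Z^d$. Suppose that, for every prime $\ell$, the set $\mathcal L$ can be partitioned into at most $D$ classes, each linearly independent modulo $\ell$. Then for every $N\ge1$ there is $w\in\mathbb Z^d$ with $\gcd(L(w),N)\le K(D)$ for all $L\in\mathcal L$.*

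*Proof.* Consider each prime $\ell\mid N$. If $\ell>\ell_0(D)$, Theorem 5 gives a residue of $w$ modulo $\ell$ for which no $L(w)$ is divisible by $\ell$.

If $\ell\le\ell_0(D)$, number the classes $0,\dots,D-1$ and take
$$w\equiv w_0+\ell w_1+\dots+\ell^{D-1}w_{D-1}\pmod{\ell^D},$$
choosing the vectors $w_j$ in order. By independence, we can prescribe the residues $L(w_j)\bmod\ell$ arbitrarily for $L$ in class $j$. Choose them so that $\ell^{j+1}\nmid L(w_0+\dots+\ell^jw_j)$. Later choices preserve this, so in the end $\ell^D\nmid L(w)$ for every $L$.

The Chinese remainder theorem now gives the lemma, with $K(D)=\prod_{\ell\le\ell_0(D)}\ell^{D-1}$. ∎

For an odd prime $q$, let $Q$ and $Q'$ be the sets of nonzero squares and of nonsquares in $\mathbb F_q$.

**Lemma 7.** *Let $T$ be one of $\{0\}$, $\mathbb F_q^\times$, $Q$, $Q'$. For every prime $\ell$, the indicator vectors of the $q$ translates of $T$ can be partitioned into at most three classes, each linearly independent over $\mathbb F_\ell$.*

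*Proof.* Let $M_T$ be the circulant matrix of these vectors, and let $J$ be the all-ones matrix. We have $M_{\{0\}}=I$. The matrix $M_Q+M_{Q'}=M_{\mathbb F_q^\times}=J-I$ has rank at least $q-1$. Multiplying all indices by a nonsquare shows that $M_Q$ and $M_{Q'}$ have equal rank. So in every case $M_T$ has rank $r\ge(q-1)/2\ge q/3$.

Any $r$ consecutive translates are independent. Indeed, as soon as a translate lies in the span of the preceding ones, that span is translation invariant and so has dimension $r$. Now split the translates into three consecutive blocks of size at most $r$. ∎

Let $g$ be a primitive root modulo $q$. The cycles of the shifts of $y\mapsto gy$ are the translates of $\{0\}$ and of $\mathbb F_q^\times$. Lemmas 6 and 7 therefore show that
$$\text{every odd prime is }K(6)\text{-good}. \tag{4}$$

## 4. Proof of Theorem 1

**Proposition 8.** *There are absolute constants $q_0\ge5$ and $K$ such that $pq$ is $K$-good for all primes $5\le p<q$ with $q\ge q_0$.*

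This implies Theorem 1. We may assume $p<q$. If $p\ge q_0$, apply Proposition 8 and Lemma 4. If $p<q_0$, then (2), (4) and Lemma 4 give
$$c(pqR)\le q_0\,c(qR)\le6q_0K(6)A(R).$$

We now prove the proposition. Fix primitive roots $a$ modulo $p$ and $g$ modulo $q$.

### Step 1. Choosing three exponents

**Lemma 9.** *If $q$ is sufficiently large, independently of $p$, there are $\alpha_0,\alpha_1,\alpha_2\in\mathbb Z_{q-1}$ such that, with $E=p-3+\alpha_0+\alpha_1+\alpha_2$:*

(i) *each of $\alpha_1,\ \alpha_2,\ E-1,\ E-\alpha_1,\ E-\alpha_2$ is coprime to $q-1$;*

(ii) $\gcd(\alpha_0,q-1)=\gcd(E-\alpha_0,q-1)=2$;

(iii) $g^{\alpha_2}(g^{\alpha_1}+1-g)=g$ *in $\mathbb F_q$.*

*Proof.* Let $G\subseteq\mathbb Z_{q-1}^3$ be the set of triples satisfying (i) and (ii). Let $\omega$ be the number of distinct primes dividing $q-1$. The indicator of $G$ is a product of $\omega$ local conditions, which are independent by the Chinese remainder theorem. For each we bound its density and its *Fourier norm*, meaning the sum of the absolute values of the coefficients in its character expansion.

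For an odd prime $\ell\mid q-1$, the condition is that the seven nonconstant affine forms in (i) and (ii) are nonzero modulo $\ell$. If $\ell\nmid p-1$, it is satisfied by $(1,1,1)$. If $\ell\mid p-1$, it is satisfied by $(2,2,1)$, since then $E\equiv3$ and each form equals $1$ or $2$. Its density is therefore at least $\max(\ell^{-3},1-7/\ell)\ge7^{-3}$. The indicator of an affine hyperplane has Fourier norm $1$, and the norm is submultiplicative. So this condition has Fourier norm at most $2^7$.

For $\ell=2$, the condition depends only on residues modulo $\gcd(4,q-1)$, and $(2,1,-p)$ satisfies it. Its density is at least $4^{-3}$ and its Fourier norm is at most $4^3$.

Thus $G$ has density at least $7^{-3\omega}$, and its indicator has Fourier norm at most $2^{7\omega}$.

Let $Y$ be the set of triples satisfying (iii). It is parametrised by $\alpha_0\in\mathbb Z_{q-1}$ and $u=g^{\alpha_1}\in\mathbb F_q\setminus\{0,g-1\}$. A nontrivial character of $\mathbb Z_{q-1}^3$ has the form $\prod_i\chi_i(g^{\alpha_i})$, where the $\chi_i$ are multiplicative characters of $\mathbb F_q$, not all trivial. Its mean over $Y$ is zero if $\chi_0$ is nontrivial. Otherwise the mean has absolute value
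$$\frac1{q-2}\Big|\sum_{u\ne0,\,g-1}\chi_1(u)\,\overline{\chi_2}(u+1-g)\Big|\le\frac{\sqrt q}{q-2},$$
by the classical bound for Jacobi sums. Hence
$$\frac{|G\cap Y|}{|Y|}\ge7^{-3\omega}-2^{7\omega}\frac{\sqrt q}{q-2}.$$
Since $\omega!\le q$, we have $\omega=o(\log q)$. The right side is therefore positive for large $q$. ∎

### Step 2. The permutation and its cycles

Identify the group $\mathbb Z_{pq}$ with $\mathbb F_p\times\mathbb F_q$ by the Chinese remainder theorem. We call $\{x\}\times\mathbb F_q$ *column $x$*, and call the columns $0,1,a$ *special*. Put
$$\alpha(0)=\alpha_0,\qquad \alpha(1)=\alpha_1,\qquad \alpha(a)=\alpha_2,$$
and $\alpha(x)=1$ for all other $x$. Then $\sum_x\alpha(x)=E$. For a parameter $b\in\mathbb F_q$, to be chosen in Step 3, define
$$\pi(x,y)=\big(ax,\ g^{\alpha(x)}y+b\,\mathbf 1_{x=0}\big).$$

Parametrise the shifts by $(z,\zeta)\in\mathbb F_p\times\mathbb F_q$, writing
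$$\sigma_{z,\zeta}=\pi+\big((1-a)z,\ (1-g)\zeta\big).$$
In the first coordinate, $\sigma_{z,\zeta}$ fixes $z$ and permutes $\mathbb F_p\setminus\{z\}$ in one *long cycle*. On leaving a nonspecial column, it multiplies $y-\zeta$ by $g$.

The return map over $z$ is affine with multiplier $g^{\alpha(z)}$. The return map over the long cycle is affine with multiplier $g^{E-\alpha(z)}$. By Lemma 9, both multipliers generate $\mathbb F_q^\times$ if $z\ne0$, and both generate $Q$ if $z=0$.

In particular, each return map has a unique fixed point. So there is a unique function $f:\mathbb F_p\setminus\{z\}\to\mathbb F_q$ whose graph $\Gamma$ is a cycle of $\sigma_{z,\zeta}$.

**If $z\ne0$,** there are four cycles:

* a fixed point in column $z$;
* the rest of column $z$;
* the graph $\Gamma$;
* the complement of $\Gamma$ in $(\mathbb F_p\setminus\{z\})\times\mathbb F_q$.

**If $z=0$,** there are six cycles. Three lie in column $0$: a point, a translate of $Q$, and a translate of $Q'$. The other three are $\Gamma$ and two cycles $H^+,H^-$, which we can describe explicitly.

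The long cycle is $1,a,a^2,\dots$, and
$$f(a)=(g^{\alpha_1}+1-g)\zeta,\qquad f(x)=\zeta\quad\text{for }x\ne a. \tag{5}$$
Indeed, the shift sends $(1,\zeta)$ to $(a,(g^{\alpha_1}+1-g)\zeta)$. By (iii), it sends this point to $(a^2,\zeta)$. All other steps of the long cycle preserve $y=\zeta$.

At each step of the long cycle, $y-f(x)$ is multiplied by $g^{\alpha(x)}$. This is a nonsquare, because $\alpha(x)$ is odd for $x\ne0$. Writing $\chi$ for the quadratic character, we obtain
$$H^\pm=\{(a^i,y):\ \chi(y-f(a^i))=\pm(-1)^i\}. \tag{6}$$

### Step 3. Counting points on two rows

For a cycle $\gamma$ and $j\in\{0,1\}$, let $r_j(\gamma)=|\gamma\cap(\mathbb F_p^\times\times\{j\})|$.

**Lemma 10.** *There is a choice of $b$ with the following property. Apart from at most $20$ cycles in total over all shifts, each $r_j(\gamma)$ is within $4$ of one of $0$, $(p-1)/2$, $p-1$.*

*Proof.* A cycle contained in one column has $r_j\le1$, so we only consider cycles over the long cycle.

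Suppose $z=0$. By (5), $r_j(\Gamma)\le1$ or $r_j(\Gamma)\ge p-2$. If $j=\zeta$, then $r_j(H^\pm)\le1$. If $j\ne\zeta$, then by (5) and (6) the points $(a^i,j)$ with $2\le i\le p-1$ lie alternately in $H^+$ and $H^-$. So $r_j(H^\pm)$ is within $1$ of $(p-1)/2$.

Suppose $z\ne0$. Cut the long cycle immediately after each special column on it, obtaining at most three arcs. Along an arc, $f(x)-\zeta$ is multiplied by $g$ at each step. An arc has at most $p-1<q-1$ columns, so on each arc $f$ is either injective or identically $\zeta$.

Call such a shift *exceptional* if $\zeta\in\{0,1\}$ and $f$ is identically $\zeta$ on some arc. If the shift is not exceptional, then $r_j(\Gamma)\le3$, and the complement of $\Gamma$ has $r_j=p-2-r_j(\Gamma)$. Both values are as required.

It remains to choose $b$. Fix $z\ne0$, $\zeta\in\{0,1\}$, and an arc with first column $x_0$. The long cycle passes through column $0$ exactly once. So the return map based at $x_0$ is $y\mapsto\mu y+\nu b+\kappa$, where $\mu\ne1$, $\nu\ne0$ and $\kappa$ do not depend on $b$. Hence
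$$f(x_0)=\frac{\nu b+\kappa}{1-\mu}$$
equals $\zeta$ for exactly one value of $b$.

There are at most $6(p-1)<6q$ choices of $z$, $\zeta$ and the arc. By averaging, some $b$ gives at most five exceptional shifts. Each of them has four cycles. ∎

Fix such a $b$.

### Step 4. The weights

Since $p\ge5$, the elements $1,a,a^2,a^3$ are distinct. Partition $\mathbb F_p^\times\times\mathbb F_q$ into nine *cells* $U\times V$, where
$$U\in\big\{\{a^2\},\ \{a^3\},\ \mathbb F_p^\times\setminus\{a^2,a^3\}\big\},\qquad V\in\big\{\{0\},\ \{1\},\ \mathbb F_q\setminus\{0,1\}\big\}.$$
The *profile* $\mathbf n(\gamma)\in\mathbb Z^9$ of a cycle lists the sizes of its intersections with the cells. Its *trace* is $T(\gamma)=\{y:(0,y)\in\gamma\}$. We need three facts about the cycles of all the shifts.

**(A) The number of distinct profiles is at most an absolute constant $D_0$.**

A profile is determined by its four entries at the one-point cells, the two numbers $r_0(\gamma),r_1(\gamma)$, and the three totals $|\gamma\cap(U\times\mathbb F_q)|$. The four entries lie in $\{0,1\}$. The two row counts take boundedly many values by Lemma 10.

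Every cycle meets either one column or all columns but one. It has the same number of points in each column it meets, namely $1$, $(q-1)/2$ or $q-1$. So the three totals also take boundedly many values.

**(B) Every nonempty trace is a translate of $\{0\}$, $\mathbb F_q^\times$, $Q$ or $Q'$.**

This is immediate from Step 2.

**(C) If $T(\gamma)$ is empty, then some entry of $\mathbf n(\gamma)$ equals $1$.**

For $z\ne0$, the cycles with empty trace are the two in column $z$. The claim is clear for the fixed point. The rest of the column contains $(z,0)$ or $(z,1)$, and that is its only point in the corresponding cell.

For $z=0$, the cycles with empty trace are $\Gamma$ and $H^\pm$. The graph $\Gamma$ has exactly one point in column $a^2$. Choose $j\in\{0,1\}$ with $j\ne\zeta$. By (5) and (6), one of $(a^2,j),(a^3,j)$ lies in $H^+$ and the other in $H^-$. Both points are one-point cells. This proves (C).

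Now consider weights $w$ that are constant on each cell and arbitrary on column $0$. Let $\mathbf v\in\mathbb Z^9$ list the values on the cells, and put $u_y=w(0,y)$. Then
$$w(\gamma)=\mathbf n(\gamma)\cdot\mathbf v+\sum_{y\in T(\gamma)}u_y .$$
Let $\mathcal L$ be the set of distinct linear forms in $(\mathbf v,u)$ that arise in this way. Group them by profile and by type of trace, where the type is either "empty" or one of the four sets in (B). Fix a prime $\ell$.

* A group with empty trace consists of one form. By (C), this form is nonzero modulo $\ell$.
* In any other group, distinct forms have distinct traces. By Lemma 7, the group splits into at most three classes whose $u$-parts are independent modulo $\ell$. The forms in each class are then independent too.

By (A), $\mathcal L$ splits into at most $13D_0$ independent classes modulo every prime. Lemma 6 now shows that $pq$ is $K(13D_0)$-good. This proves Proposition 8 and Theorem 1. ∎

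## 5. Proof of Theorem 2

The following lemma is a variant of the circulant rank computation in [2].

**Lemma 11.** *Let $p\ne q$ be odd primes, let $\psi:\mathbb F_p^\times\to\mathbb F_q^\times$ be a nontrivial homomorphism, and let $s\in\mathbb F_q$. There is $\beta:\mathbb F_p\to\mathbb F_q$ with $\sum_v\beta(v)=s$ such that*
$$(\mathcal T\beta)(v):=\sum_{d\ne0}\psi(d)\beta(v+d)\ne0\qquad\text{for all }v\in\mathbb F_p.$$

*Proof.* Put $\beta_0(d)=\psi(d)^{-1}$ for $d\ne0$, and $\beta_0(0)=0$. Then
$$(\mathcal T\beta_0)(v)=\sum_{d\ne0}\beta_0(1+v/d)=p\,\mathbf 1_{v=0}-1.$$
The operator $\mathcal T$ commutes with translations, and $p$ is invertible in $\mathbb F_q$. So the image of $\mathcal T$ contains every function with sum zero.

There is a nowhere-zero function with sum zero: use the values $1,1,-2$, followed by pairs $1,-1$. Let $\beta$ be a preimage of it. Since $\mathcal T$ annihilates constants and $p\ne0$ in $\mathbb F_q$, we can add a constant to $\beta$ to make its sum $s$. ∎

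Let $n=p_1\cdots p_k$ be as in Theorem 2. Put $m_j=p_1\cdots p_j$ and $m_0=1$. For $z\in\mathbb Z_n$ define
$$S_j(z)=\{x:\ x\equiv z \bmod m_{j-1},\ \ x\not\equiv z\bmod m_j\}.$$
For $x\in S_j(z)$, let $d_j(x)\in\mathbb F_{p_j}^\times$ be the residue of $(x-z)/m_{j-1}$ modulo $p_j$. Theorem 2 follows from this stronger statement.

**Claim.** *There are primitive roots $a_j$ modulo $p_j$ and a permutation of $\mathbb Z_n$ with the following property. For every shift $\sigma$ there is $z$ such that the cycles of $\sigma$ are $\{z\},S_1(z),\dots,S_k(z)$, and $d_j(\sigma(x))=a_jd_j(x)$ on $S_j(z)$.*

*Proof.* We use induction on the number of distinct prime factors, the case $n=1$ being trivial. The sequence $p_j$ is nonincreasing. So we can write $n=mq^r$, where $q=p_k$ does not divide $m=p_1\cdots p_h$.

Let $\rho$ be the permutation of $\mathbb Z_m$ given by induction, and let $g$ be a primitive root modulo $q^r$. On the group $\mathbb Z_n\cong\mathbb Z_m\times\mathbb Z_{q^r}$ define
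$$\pi(x,y)=(\rho(x),\ gy+b(x)),$$
where $b:\mathbb Z_m\to\mathbb Z_{q^r}$ is chosen below. Consider the shift by $(s,t)$, and let $z$ be the fixed point of $\rho+s$.

Over $z$, the map on $\mathbb Z_{q^r}$ has a unique fixed point $z'$ and multiplies $y-z'$ by $g$. Its other cycles are the $r$ sets on which $y-z'$ has a given $q$-adic valuation. These give the sets $S_j((z,z'))$ for $h<j\le k$, with $a_j=g$.

For $j\le h$, we have $S_j((z,z'))=S_j(z)\times\mathbb Z_{q^r}$, and the condition on $d_j$ is inherited from $\rho$. It remains to make this set a single cycle.

List the cycle $S_j(z)$ in order as $x_0,\dots,x_{L-1}$. Its length $L=(p_j-1)m/m_j$ is divisible by $q-1$. The return map is $y\mapsto\mu y+\nu$, where
$$\mu=g^L\equiv1,\qquad \nu=\sum_{i}g^{L-1-i}(b(x_i)+t)\equiv g^{-1}\sum_i g^{-i}b(x_i)\pmod q .$$
Since $q$ is odd and $\mu\equiv1\pmod q$, the sum $1+\mu+\dots+\mu^{i-1}$ has the same $q$-adic valuation as $i$. So the return map is a single cycle whenever $q\nmid\nu$. (This is the usual full-period criterion for linear congruential generators.)

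Let $\psi_j:\mathbb F_{p_j}^\times\to\mathbb F_q^\times$ be the homomorphism with $\psi_j(a_j)=g^{-1}$, which exists because $q-1\mid p_j-1$. For $v\in\mathbb Z_{m_j}$ put
$$B_j(v)=\sum_{x\equiv v \bmod m_j}b(x)\in\mathbb F_q .$$
Since $d_j(x_i)=a_j^id_j(x_0)$, the condition $q\nmid\nu$ is equivalent to
$$\sum_{d\in\mathbb F_{p_j}^\times}\psi_j(d)\,B_j(z+dm_{j-1})\ne0. \tag{7}$$

We construct $B_0=0,B_1,\dots,B_h$ in order. Each residue class modulo $m_{j-1}$ in $\mathbb Z_{m_j}$ has the form $\{v+dm_{j-1}:d\in\mathbb F_{p_j}\}$. By Lemma 11, we can define $B_j$ on this class so that its sum is $B_{j-1}(v)$ and (7) holds for every $z$ in the class.

Finally, let $b$ be any lift of $B_h$ to $\mathbb Z_{q^r}$. Its class sums modulo $q$ are the functions $B_j$ just constructed, so (7) holds for all $z$ and all $j\le h$. ∎

The bound $k+1$ is best possible among permutations that respect congruence modulo every $m_j$. Such a permutation has a shift with a fixed point $z$, and that shift preserves each $S_j(z)$.

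## 6. Proof of Theorem 3

For a uniformly random permutation $\tau$ of $s$ points and any $\theta>1$, the standard generating function for cycles gives
$$\mathbb E\,\theta^{\operatorname{cyc}(\tau)}=\prod_{i=1}^s\Big(1+\frac{\theta-1}{i}\Big)\le\exp\big((\theta-1)(1+\ln s)\big). \tag{8}$$

**Lemma 12.** *For all $m,M\ge1$ and $\theta>1$,*
$$c(mM)\le\frac{\ln(mM)+(\theta-1)\,c(m)(1+\ln M)}{\ln\theta}.$$

*Proof.* In the construction of Section 2, take $\pi$ optimal for $m$, and take the $\pi_x$ to be independent uniform permutations of $\mathbb Z_M$. For a fixed shift, the return maps over the at most $c(m)$ base cycles are independent and uniform. By (8),
$$\mathbb E\sum_k\theta^{\operatorname{cyc}(\Pi+k)}\le mM\exp\big((\theta-1)c(m)(1+\ln M)\big).$$
Choose an outcome for which the sum is at most this bound, and take logarithms. ∎

**Proof of (c).** Here $c(m)=O(1)$ by Theorem 1. Lemma 12 gives $\limsup c(n)/\ln n\le1/\ln\theta$ for every fixed $\theta$. Let $\theta\to\infty$. ∎

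For (a) and (b), we start from a permutation with few short cycles and randomise it only on a small set that meets all the long cycles.

**Lemma 13.** *Let $n=MR$ with $R>1$. Suppose the least prime factor $P$ of $R$ satisfies $P\ge3$ and $P>M^2$. Then*
$$c(n)\le e\ln n-\tfrac13\ln P+2\ln\ln n+O(1).$$

*Proof.* The numbers $M$ and $R$ are coprime, so $\mathbb Z_n\cong\mathbb Z_M\times\mathbb Z_R$. Let $\rho$ be optimal for $M$, and let $g$ be a primitive root modulo every prime factor of $R$. Put $\pi_0(x,y)=(\rho(x),gy)$.

Each map $y\mapsto gy+t$ has one fixed point. If any other point has period $L$, then some prime factor of $R$ divides $g^L-1$, so $L\ge P-1$. Hence every shift of $\pi_0$ has at most $c(M)$ cycles of length less than $P-1$.

Sample $\lceil3n\ln n/(P-1)\rceil$ independent uniform points of $\mathbb Z_n$. A given cycle of length at least $P-1$ is missed with probability at most $n^{-3}$, and there are at most $n^2$ cycles over all shifts. So some nonempty set $S$ meets all these long cycles and satisfies
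$$\ln|S|\le\ln(n/P)+\ln\ln n+O(1).$$

Let $\tau$ be a uniform permutation of $S$, extended by the identity. The shifts of $\pi_0\tau$ are the maps $\sigma\tau$, where $\sigma$ is a shift of $\pi_0$. The cycles of $\sigma\tau$ that avoid $S$ are cycles of $\sigma$, so there are at most $c(M)$ of them. The other cycles correspond to the cycles of $\sigma_S\tau$, where $\sigma_S$ is the first-return map of $\sigma$ to $S$. The permutation $\sigma_S\tau$ of $S$ is uniform.

Apply (8) with $\theta=e$ and sum over the $n$ shifts, as in Lemma 12. This gives
$$c(n)\le c(M)+\ln n+(e-1)(1+\ln|S|).$$
By (1), $c(M)\le e\ln M+O(1)\le\frac e2\ln P+O(1)$. The lemma follows because $e-1-e/2>1/3$. ∎

Let $P_1\ge P_2\ge\cdots$ be the prime factors of $n$. Call $P_j$ *separated* if $P_j>(P_{j+1}P_{j+2}\cdots)^2$. Applying Lemma 13 with $R=P_1\cdots P_j$ gives, for fixed $\beta>0$ and large $n$:
$$\text{if }n\text{ has a separated prime factor }P_j\ge n^\beta,\text{ then }c(n)\le(e-\beta/4)\ln n. \tag{9}$$

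**Proof of (b).** The last prime factor is always separated. Let $j$ be the least index of a separated factor, and put $s_i=\ln(P_iP_{i+1}\cdots)$. Then $s_j\le\frac32\ln P_j$, and $s_i\le3s_{i+1}$ for $i<j$. Thus $\ln n=s_1\le3^k\ln P_j$, and (9) applies with $\beta=3^{-k}$. ∎

**Proof of (a).** We use Billingsley's theorem [3]. For $n$ uniform in $\{2,\dots,x\}$ and $x\to\infty$, the sequence $(\ln P_j/\ln n)_{j\ge1}$, padded with zeros, converges in finite-dimensional distributions to the Poisson–Dirichlet law with parameter $1$. This is the law of
$$V_j=\xi_j\Big/\sum_i\xi_i,$$
where $\xi_1>\xi_2>\cdots$ are the points of a Poisson process on $(0,\infty)$ with intensity $e^{-u}\,du/u$.

We claim that, almost surely, $\xi_j>2\sum_{i>j}\xi_i$ for some $j$. Let $G_\varepsilon$ be the event that both of the following hold.

* There is no point in $[\varepsilon,4\varepsilon]$. This has probability at least $1/4$.
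* The points below $\varepsilon$ sum to at most $2\varepsilon$. Their sum has mean at most $\varepsilon$, so this has probability at least $1/2$.

The two conditions are independent, so $\Pr(G_\varepsilon)\ge1/8$. Hence, with probability at least $1/8$, infinitely many of the events $G_{2^{-i}}$ occur. This is a tail event for the independent restrictions of the process to the intervals $(2^{-i-1},2^{-i}]$, $i\ge0$. By Kolmogorov's zero–one law it has probability $1$. If $G_\varepsilon$ holds and $4\varepsilon<\xi_1$, then the smallest point above $4\varepsilon$ has the claimed property.

Given $\eta>0$, we can therefore choose $\beta>0$ such that, with probability at least $1-\eta$, some $j$ satisfies
$$V_j>\beta\qquad\text{and}\qquad V_j>2(1-V_1-\dots-V_j).$$
Necessarily $j<1/\beta$, so this is an open condition on finitely many coordinates. By Billingsley's theorem, the integers with a separated prime factor exceeding $n^\beta$ have lower density at least $1-\eta$. Now (9) gives (a) with $\delta=\beta/4$. ∎
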